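\documentclass{amsart}

\usepackage{amssymb, hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rs}{\widehat{\C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\title{On the existence of critically fixed rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible critical multiplicities of a rational map whose critical points are all fixed, a result of Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella, by a short argument which uses Newton's method for a Belyi function in place of Thurston's characterization theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f:\rs\to\rs$ be a rational map of degree $d\geq 2$. The \emph{multiplicity} of a critical point is one less than the local degree of $f$ there. Each multiplicity is at most $d-1$, and together they add up to $2d-2$. One calls $f$ \emph{critically fixed} if $f(c)=c$ for every critical point $c$. Tischler \cite{tischler} classified the polynomials of this kind. For rational maps, the possible multiplicities were found by Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella \cite[Theorem 1]{cgnpp}, and this note gives a new proof of their result.

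\begin{theorem}
\label{thm:main}
Let $d\geq 2$, and let $m_1,\dots,m_n$ be integers with
\begin{equation}
\label{eq:adm}
1\leq m_i\leq d-1,\qquad m_1+\dots+m_n=2d-2 .
\end{equation}
A critically fixed rational map of degree $d$ with $n$ critical points, of multiplicities $m_1,\dots,m_n$, exists if and only if $n\leq d$.
\end{theorem}

The substance is existence. In \cite{cgnpp} one takes a connected planar multigraph with valences $m_i$ and blows up its edges to obtain a branched covering of the sphere. Results of Pilgrim and Tan \cite{pt} show that this covering has no obstruction, and Thurston's theorem \cite{dh:thurston}, proved by iteration on Teichm\"uller space, then supplies the rational map. The later classifications in \cite{hlu} and \cite{hp} rest on the same existence result.

We also start from a graph, but use neither \cite{pt} nor Thurston's theorem. By a \emph{planar multigraph} we mean a finite graph embedded in the sphere which may have parallel edges but has no loops. The next statement is also from \cite{cgnpp}; in \S\ref{secn:graph} we give it a much shorter proof.

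\begin{theorem}
\label{thm:graph}
If \eqref{eq:adm} holds and $n\leq d$, then some connected planar multigraph has $n$ vertices, of valences $m_1,\dots,m_n$.
\end{theorem}

Such a graph has the form $\beta^{-1}([0,1])$ for a rational function $\beta$, its \emph{Belyi function}; see \S\ref{subsecn:belyi}. Our main observation is that the relaxed Newton map of $\beta$ already has attracting basins of the required degrees.

\begin{theorem}
\label{thm:newton}
Let $\GGG$ be a connected planar multigraph with $d-1\geq 1$ edges and with valences $m_1,\dots,m_n$. Let $\beta$ be its Belyi function, normalized so that $\beta(\infty)=\infty$. For all small $\eps>0$, the rational map
\[ N(z)=z-\eps\,\frac{\beta(z)}{\beta'(z)} \]
has degree $d$, and there are Jordan domains $U_i,W_i$, $1\leq i\leq n$, with analytic boundaries such that
\begin{enumerate}
\item[(i)] $\overline{U_i}\subset W_i$, and the sets $\overline{W_i}$ are pairwise disjoint;
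\item[(ii)] $N:W_i\to U_i$ is proper of degree $m_i+1$;
\item[(iii)] every critical point of $N$ lies in some $W_i$.
\end{enumerate}
\end{theorem}

The proof, in \S\ref{secn:newton}, consists of one Taylor expansion and one Riemann--Hurwitz count. In \S\ref{secn:main} a standard surgery replaces $N$ by a power map on each $U_i$, which yields Theorem \ref{thm:main}. Beyond elementary complex analysis and surface topology, we use only the Riemann existence theorem and the measurable Riemann mapping theorem. We do not treat the other results of \cite{cgnpp}, which concern the combinatorial classes of critically fixed maps.

\subsection{Acknowledgement of sources}
The idea of passing through a graph with valences $m_i$, and the proof that $n\leq d$ is necessary, are taken from \cite{cgnpp}. Without planarity, Theorem \ref{thm:graph} is classical \cite{hakimi}. The map $N$ is an Euler step for the Newton flow $\dot z=-\beta/\beta'$, and $\GGG$ is the graph of trajectories running from the saddles of this flow to its sinks. For polynomials, such graphs were studied by Shub, Tischler and Williams \cite{stw}. Comparing the relaxed Newton map with the flow for small $\eps$ is an old idea from root-finding \cite{saupe, fs, meier}, and surgery was applied to relaxed Newton maps by von Haeseler and Kriete \cite{hk}. (The papers \cite{fs, meier, hk} are credited from memory, and no result of theirs is used.) The surgery in \S\ref{secn:main} is the familiar one of Douady and Hubbard \cite{dh:polylike} and Shishikura \cite{shishikura}; see also \cite{bf}. What appears to be new is Theorem \ref{thm:newton} and its use as a substitute for Thurston's theorem.

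\section{Proof of Theorem \ref{thm:graph}}
\label{secn:graph}

We use induction on $n$; note that \eqref{eq:adm} forces $n\geq 2$. Order the terms so that $m_1\geq\dots\geq m_n$, and call the vertices $v_1,\dots,v_n$.

If $m_1=d-1$, then $m_2+\dots+m_n=m_1$, and we join $v_1$ to each other $v_i$ by $m_i$ parallel edges. This covers $n=2$. So assume that $m_1\leq d-2$. If $n=3$, take a triangle and give the side opposite $v_i$ multiplicity $d-1-m_i\geq 1$.

Let $n\geq 4$. Then $m_2\geq 2$, since otherwise $\sum m_i\leq (d-2)+(n-1)<2d-2$. Also $m_2+m_n\leq m_1+m_3$, so $m_2+m_n\leq d-1$. Replace the two terms $m_2,m_n$ by the single term $m_2+m_n-2$. The new list has $n-1\leq d-1$ terms, all between $1$ and $d-2$, with sum $2(d-1)-2$. By induction it is realized by a connected planar multigraph. At the vertex corresponding to the new term, divide the edges into two runs, consecutive in the cyclic order, of lengths $m_2-1$ and $m_n-1$; the second may be empty. Pull this vertex apart into two vertices, one for each run, and join them by a new edge. The result is connected, planar and without loops, and has the required valences. \qed

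\section{From planar multigraphs to Newton maps}
\label{secn:newton}

In this section $\GGG$ is as in Theorem \ref{thm:newton}, and $v_i$ is its vertex of valence $m_i$.

\subsection{Belyi functions}
\label{subsecn:belyi}
We use the Riemann existence theorem in the following standard form; see \cite[Chapters 1 and 2]{lz} or \cite[\S 2]{pakovich}. After moving $\GGG$ by a homeomorphism of the sphere, there is a rational function $\beta$ such that:
\begin{itemize}
\item the critical values of $\beta$ lie in $\{0,1,\infty\}$, and $\beta(\infty)=\infty$;
\item the zeros of $\beta$ are the vertices $v_i$, with orders $m_i$;
\item $\beta^{-1}(1)$ consists of one interior point $s_e$ of each edge $e$; the local degree at $s_e$ is $2$, and $\beta$ maps each half of $e$ homeomorphically onto $[0,1]$.
\end{itemize}
Indeed, the faces of $\GGG$ are disks because $\GGG$ is connected. Map the triangles of the barycentric subdivision alternately to the upper and lower half-planes, sending vertices to $0$, midpoints of edges to $1$, and centers of faces to $\infty$. Then pull back the complex structure and uniformize, placing the center of one face at $\infty$.

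If $\Delta$ is a round disk of radius less than $1$ centered at $0$ or at $1$, then $\overline\Delta$ contains no critical value except possibly its center. Hence the components of $\beta^{-1}(\Delta)$ are analytic Jordan domains with disjoint closures, each containing exactly one preimage of the center. For $0<\eps<1$ this applies to
\begin{align*}
U_i&:=\text{the component of }\{|\beta|<1-\eps\}\text{ containing }v_i,\\
B_e&:=\text{the component of }\{|1-\beta|<\eps\}\text{ containing }s_e .
\end{align*}

\subsection{The relaxed Newton map}
Put $h=\beta/\beta'$, so that $N(z)=z-\eps h(z)$. The function $h$ vanishes at the zeros and at the finite poles of $\beta$; in particular $N(v_i)=v_i$. The finite poles of $h$ are the $d-1$ points $s_e$, and they are simple. If the pole of $\beta$ at $\infty$ has order $k$, then $N(z)\sim(1-\eps/k)z$ there. So $N$ has exactly $d$ poles, all simple, and $\deg N=d$.

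\begin{lemma}
\label{lemma:taylor}
As $\eps\to0$, uniformly on the set where $|\beta|\leq 2$ and $|1-\beta|\geq\eps/8$,
\begin{equation}
\label{eq:taylor}
\beta\circ N=(1-\eps)\beta-\frac{\eps^2}{4(1-\beta)}+O(\eps^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
The set $K=\{|\beta|\leq2\}$ is compact in $\C$, and $\beta'''$ is bounded on a neighborhood of $K$. Near $s_e$ write $x=z-s_e$ and $\beta=1-ax^2+O(x^3)$, where $a\neq0$. Then $h=-1/(2ax)+O(1)$ and $\frac12h^2\beta''=-1/(4ax^2)+O(1/|x|)$. So the double poles cancel in
\[ R:=\tfrac12h^2\beta''+\frac1{4(1-\beta)} . \]
Thus the only poles of $h$ and $R$ in $K$ are at the points $s_e$, and they are at most simple. Since $1-\beta$ has double zeros there, both $h$ and $R$ are $O(|1-\beta|^{-1/2})$ on $K$, and hence $O(\eps^{-1/2})$ on the set in question. In particular $\eps h=O(\eps^{1/2})$, and Taylor's formula gives
\[ \beta(z-\eps h)=\beta-\eps h\beta'+\tfrac12\eps^2h^2\beta''+O(\eps^{3/2}). \]
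As $h\beta'=\beta$ and $\eps^2R=O(\eps^{3/2})$, this is \eqref{eq:taylor}.
\end{proof}

We now fix $\eps\in(0,1/3)$ so small that the following hold at every point:
\begin{enumerate}
\item[(a)] if $|\beta|\leq1-\eps$, then $|\beta\circ N|<1-\eps$;
\item[(b)] if $\beta\in[1-\eps,\,1-\eps/8]$, then $|\beta\circ N|<1-\eps$;
\item[(c)] if $\beta=1-\eps/8$, then $|\beta\circ N|<1-3\eps$;
\item[(d)] if $|1-\beta|=\eps$, then $|\beta\circ N|>1-3\eps$.
\end{enumerate}
This is possible by Lemma \ref{lemma:taylor}. In case (a) we have $|1-\beta|\geq\eps$, so
\[ |\beta\circ N|\leq(1-\eps)^2+\tfrac14\eps+O(\eps^{3/2})=1-\tfrac74\eps+O(\eps^{3/2}). \]
In the other three cases $\beta=1-\eps\tau$ with $1/8\leq|\tau|\leq1$, and \eqref{eq:taylor} becomes
\begin{equation}
\label{eq:local}
\beta\circ N=1-\eps\Big(\tau+1+\frac1{4\tau}\Big)+O(\eps^{3/2}).
\end{equation}
The expression in parentheses lies in $[2,25/8]$ in case (b), equals $25/8>3$ in case (c), and has modulus at most $9/4<3$ in case (d).

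\subsection{Counting preimages and proof of Theorem \ref{thm:newton}}
Define
\[ W_i:=\text{the component of }\{|\beta\circ N|<1-\eps\}\text{ containing }v_i . \]
Since $N(v_i)=v_i$, this is a component of $N^{-1}(U_i)$. Hence $N:W_i\to U_i$ is proper, of some degree $\delta_i$. By (a), $\overline{U_i}\subset W_i$. The sets $\overline{W_i}$ are pairwise disjoint because their images $\overline{U_i}$ are. This gives (i).

\begin{lemma}
\label{lemma:degree}
$\delta_i\geq m_i+1$.
\end{lemma}

\begin{proof}
Let $e$ be an edge at $v_i$. We claim that $W_i\cap B_e$ contains a preimage of $v_i$ under $N$.

Follow $e$ from $v_i$ towards $s_e$, and stop at the point $y$ where $\beta=1-\eps/8$. Then $y\in B_e$, and by (a) and (b) the whole arc from $v_i$ to $y$ lies in $W_i$. By (c), $y$ belongs to a component $Y$ of $\{|\beta\circ N|<1-3\eps\}$. Since $y\in W_i$, we have $Y\subset W_i$. By (d), $Y$ does not meet $\partial B_e$, so also $Y\subset B_e$. The rational function $\beta\circ N$ maps $Y$ properly onto the disk $\{|w|<1-3\eps\}$, and so vanishes at some $x_e\in Y$. Then $N(x_e)$ is a zero of $\beta$ in $U_i$, that is, $N(x_e)=v_i$. This proves the claim.

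As $\GGG$ has no loops, there are $m_i$ different edges at $v_i$. The corresponding sets $B_e$ are pairwise disjoint and do not contain $v_i$. Counting $v_i$ itself, we have found $m_i+1$ distinct preimages of $v_i$ in $W_i$.
\end{proof}

Let $r_i$ be the number of critical points of $N$ in $W_i$, counted with multiplicity. The finitely connected domain $W_i$ has Euler characteristic $\chi(W_i)\leq1$. The Riemann--Hurwitz formula for $N:W_i\to U_i$ and Lemma \ref{lemma:degree} therefore give
\[ r_i=\delta_i-\chi(W_i)\geq m_i . \]
But $N$ has only $2d-2=\sum m_i$ critical points in all. So equality holds throughout: $\delta_i=m_i+1$, each $W_i$ is simply connected, and the $W_i$ contain all the critical points. This gives (ii) and (iii). Finally, all critical values lie in $\bigcup_j U_j$, so none lies on $\partial U_i$. Hence $W_i$ is bounded by an analytic Jordan curve. \qed

\section{Proof of Theorem \ref{thm:main}}
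\label{secn:main}

\subsection{Necessity}
This is the holomorphic fixed-point formula. Let $f$ be critically fixed of degree $d$, and conjugate it so that $f(\infty)\neq\infty$. The function $1/(z-f(z))$ has at most $d+1$ poles. It is asymptotic to $1/z$ at infinity, so its residues in $\C$ add up to $1$. Each critical point of $f$ is a pole with residue $1$. If $n>d$, these account for all the poles, and so $n=1$, a contradiction.

\subsection{Sufficiency}
Let $n\leq d$. Theorem \ref{thm:graph} provides a connected planar multigraph with valences $m_i$, and hence with $d-1$ edges. Take $N$, $U_i$, $W_i$ from Theorem \ref{thm:newton}, and put $U=\bigcup U_i$ and $W=\bigcup W_i$. Choose Riemann maps $\phi_i:U_i\to\D$; they extend conformally across the boundary. Let $D_i=\{z\in U_i:|\phi_i(z)|<1/2\}$, and define
\[
g=N\ \text{ on }\rs\setminus W,\qquad
g(z)=\phi_i^{-1}\big(\tfrac12\,\phi_i(z)^{m_i+1}\big)\ \text{ for }z\in\overline{U_i}.
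\]
Then $g$ maps the outer and inner boundary curves of the annulus $\overline{W_i}\setminus U_i$ to the outer and inner boundary curves of the annulus $\overline{U_i}\setminus D_i$. Both maps are smooth orientation-preserving coverings of degree $m_i+1$. They lift to diffeomorphisms onto the boundary curves of the $(m_i+1)$-fold cover of the second annulus. Extend these lifts to a diffeomorphism of annuli and project. This extends $g$ to a smooth covering
\[ g:\overline{W_i}\setminus U_i\to\overline{U_i}\setminus D_i . \]
Now $g$ is a quasiregular branched covering of $\rs$. It has degree $d$, since a point outside $\overline U$ has the same preimages under $g$ as under $N$. By (iii), its only critical points are the $n$ fixed points $\phi_i^{-1}(0)$, where the local degrees are $m_i+1$.

The map $g$ is holomorphic outside $\overline W\setminus U$. Since $g(W)\subset U\subset W$, an orbit visits $W\setminus U$ at most once. Almost every orbit avoids the curves $\partial W$ and $\partial U$. Hence the Beltrami coefficients of the iterates satisfy
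\[ \|\mu_{g^k}\|_\infty\leq\|\mu_g\|_\infty<1\qquad\text{for all }k\geq0 . \]
Put $\mu=\mu_{g^k}$ on $g^{-k}(U)$. These definitions agree for different $k$, because $g:U\to U$ is holomorphic. The complement of $\bigcup_kg^{-k}(U)$ is completely invariant, and it is disjoint from $\overline W$ since $g^2(\overline W)\subset U$; there put $\mu=0$. Then $\|\mu\|_\infty<1$ and $g^*\mu=\mu$ almost everywhere.

The measurable Riemann mapping theorem \cite{ab} states that every measurable $\mu$ on $\rs$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal homeomorphism $\psi:\rs\to\rs$. For our $\mu$, the quasiregular map $f=\psi\circ g\circ\psi^{-1}$ has Beltrami coefficient zero, so it is rational. Being conjugate to $g$, it has degree $d$, and its critical points are $n$ fixed points of multiplicities $m_1,\dots,m_n$. \qed

\section{Examples}

\subsection*{A single edge}
For the multiplicities $[1,1]$ we may take $\GGG$ to be the segment from $-1$ to $1$, and $\beta=1-z^2$. In the coordinate $\zeta=z/\sqrt\eps$ the map $N$ is $\zeta\mapsto(1-\eps/2)\zeta+1/(2\zeta)$, which tends to $\zeta+1/(2\zeta)$ as $\eps\to0$. With $\tau=\zeta^2$, the square of this limit is the expression $\tau+1+1/(4\tau)$ in \eqref{eq:local}. So this example is the local model at the midpoint of each edge of an arbitrary graph.

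\subsection*{Cycles}
For the multiplicities $[2,\dots,2]$ with $n\geq2$ terms we may take $\GGG$ to be the unit circle, with vertices at the $n$th roots of $-1$. Then
\[ \beta(z)=\frac{(z^n+1)^2}{4z^n},\qquad N(z)=z-\frac{\eps}{n}\cdot\frac{z(z^n+1)}{z^n-1}. \]
Here $d=n+1$. For small $\eps$ each $W_i$ contains two critical points of $N$, counted with multiplicity, and the surgery merges them into one fixed critical point of multiplicity $2$.

\begin{thebibliography}{99}

\bibitem{ab} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem{bf} B.~Branner and N.~Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.

\bibitem{cgnpp} K.~Cordwell, S.~Gilbertson, N.~Nuechterlein, K.~M.~Pilgrim and S.~Pinella, \emph{On the classification of critically fixed rational maps}, arXiv:1308.5895.

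\bibitem{dh:polylike} A.~Douady and J.~H.~Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 287--343.

\bibitem{dh:thurston} A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem{fs} M.~Flexor and P.~Sentenac, \emph{Algorithmes de Newton g\'en\'eralis\'es}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{308} (1989).

\bibitem{hk} F.~von Haeseler and H.~Kriete, \emph{Surgery for relaxed Newton's method}, Complex Variables Theory Appl. \textbf{22} (1993).

\bibitem{hakimi} S.~L.~Hakimi, \emph{On realizability of a set of integers as degrees of the vertices of a linear graph. I}, J. Soc. Indust. Appl. Math. \textbf{10} (1962), 496--506.

\bibitem{hlu} M.~Hlushchanka, \emph{Tischler graphs of critically fixed rational maps and their applications}, arXiv:1904.04759.

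\bibitem{hp} M.~Hlushchanka and N.~Prochorov, \emph{Critically fixed Thurston maps: classification, recognition, and twisting}, arXiv:2212.14759.

\bibitem{lz} S.~K.~Lando and A.~K.~Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{meier} H.-G.~Meier, \emph{The relaxed Newton-iteration for rational functions: the limiting case}, Complex Variables Theory Appl. \textbf{16} (1991).

\bibitem{pakovich} F.~Pakovich, \emph{Complex analysis and existence problems for plane graphs}, arXiv:2607.24061.

\bibitem{pt} K.~M.~Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 221--245.

\bibitem{saupe} D.~Saupe, \emph{Discrete versus continuous Newton's method: a case study}, Acta Appl. Math. \textbf{13} (1988), 59--80.

\bibitem{shishikura} M.~Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 1--29.

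\bibitem{stw} M.~Shub, D.~Tischler and R.~F.~Williams, \emph{The Newtonian graph of a complex polynomial}, SIAM J. Math. Anal. \textbf{19} (1988), 246--256.

\bibitem{tischler} D.~Tischler, \emph{Critical points and values of complex polynomials}, J. Complexity \textbf{5} (1989), 438--456.

\end{thebibliography}

\end{document}
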